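\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\covered}{\lessdot}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Mov}{\operatorname{Mov}}

\title{Affine Artin groups as free factors of Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McCammond and Sulway embedded each affine Artin group $A$ in a Garside group of infinite type.
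We show that one free generator suffices: the Artin group $A*\Z$ is a Garside group.
The same holds for a family of Artin groups assembled from parabolic subgroups of finite type, of affine type, and of rank three.
In general, a countable group embeds in a Garside group if and only if its free product with a free group of rank two is a Garside group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
This paper asks how much must be added to an Artin group to make it a Garside group.
(Throughout, a Garside group may have infinitely many simple elements, but its lattice of simple elements has finite height.)
Let $W$ be a Coxeter group with reflections $T$, Coxeter element $c$, and Artin group $A$.
When the noncrossing partition poset $[1,c]_T$ is a lattice, nothing needs to be added.
This happens in finite type \cite{Bessis,BW}, for free groups \cite{BessisFree}, in rank three \cite{DPS}, in type $\widetilde C$, and for suitable $c$ in type $\widetilde A$ \cite{DigneA,DigneC}.
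In types $\widetilde B$, $\widetilde D$, $\widetilde E$, and $\widetilde F$, the poset is never a lattice \cite{McFailure}.
McCammond and Sulway \cite{McSul} completed it by adjoining factored translations, and so embedded $A$ in a Garside group.
That group is an amalgam of $A$ with a product of Artin groups of finite type~$B$.

We show that for every irreducible affine Artin group $A$, the free product $A*\Z$ is a Garside group (Theorem~\ref{affine thm}).
The Garside element is the generator of $\Z$, and the left divisors of $c$ form the McCammond--Sulway lattice.
Thus the Garside supergroup can be taken to be an Artin group with one more generator and no more relations.
In particular, there are Artin groups that are Garside although none of their noncrossing partition posets is a lattice (Corollary~\ref{no dual}).

The result extends beyond affine type (Theorem~\ref{general thm}).
Join two simple reflections by an edge when their product has finite order.
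Suppose that this graph has no induced $4$-cycle, and that each irreducible parabolic subgroup spanned by a clique is finite, affine, or of rank three.
Then $A*\Z$ is again a Garside group.
When all finite labels are even, the condition on $4$-cycles can be dropped at the cost of a second free generator.
Both theorems come from a general construction, which also shows that a countable group $\Gamma$ embeds in a Garside group if and only if $\Gamma*\Z*\Z$ is a Garside group (Corollary~\ref{criterion}).

These results stop short of the natural goal, which is to decide whether \emph{every} Artin group embeds in a Garside group.
We also do not decide whether the free factor can be omitted in affine type.
Remark~\ref{limits} says where the arguments break down.

Planar models for the McCammond--Sulway lattice in type $\widetilde B$, and for most of it in type $\widetilde D$, are due to Reading \cite{Reading}, and a representation-theoretic model is due to Hanson and Reading \cite{HR}.
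We use the lattice only through the action of $A$ on the associated Garside group.
The dictionary between such actions and the Garside categories of \cite{BessisCat} is due to Haettel and Huang \cite{HHlattice}.
The first step of our construction merges all objects of such a category, and is a version of Picantin's amalgamation of Garside monoids over their Garside elements \cite{Picantin}.
It produces the free product of $A$ with a free group of infinite rank.
The second step removes all but one of the free generators by imposing triangular relations, spaced so as to preserve the lattice property, in the spirit of small cancellation theory.
To go beyond affine type, we also use Haettel and Huang's method \cite{HH} for putting a Garside structure on a direct product with $\Z$, which we apply to a union of infinite lattices.
Amalgams of Garside groups over parabolic subgroups were studied earlier by Godelle and Paris \cite{GP}.

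\section{Garside groups, lattices, and germs}
In this section, we fix three equivalent or closely related ways of speaking about Garside structures.
The \newword{height} of a poset is the supremum of the lengths of its chains.

\subsection{Garside groups and Garside lattices}
A \newword{Garside structure} on a group $G$ consists of a submonoid $M$ and an element $\Delta\neq1$ of $M$, the \newword{Garside element}, with the following properties.
\begin{itemize}
\item Setting $g\le h$ when $g^{-1}h\in M$ makes $G$ a lattice.
\item $\Delta^{-1}M\Delta=M$.
\item The interval $[1,\Delta]$ generates $M$ and has finite height.
\end{itemize}
The elements of $[1,\Delta]$ are \newword{simple}, and a group with a Garside structure is a \newword{Garside group}.
(Some authors say ``quasi-Garside'' when $[1,\Delta]$ is infinite.)

Adapting the terminology of \cite{HHlattice}, a \newword{Garside lattice} is a lattice $L$ with an automorphism $\varphi$ such that
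\begin{itemize}
\item $x<\varphi x$ for all $x\in L$,
\item for all $x,y\in L$ there exists $k$ with $y\le\varphi^kx$, and
\item the intervals $[x,\varphi x]$ have bounded height.
\end{itemize}
Groups act on Garside lattices by lattice automorphisms commuting with~$\varphi$.
A Garside group is a Garside lattice with $\varphi g=g\Delta$, and each of its subgroups acts freely on it by left multiplication.
A finite product of Garside lattices is a Garside lattice, and so is $\Z$ with $\varphi k=k+1$.

\begin{lemma}\label{short}
Let $L$ be a Garside lattice.
\begin{enumerate}[\quad\rm\bf1.]
\item If $x\covered y$ in $L$, then $y\le\varphi x$.
\item Every interval of $L$ has finite height.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\le y$, set $y_k=y\wedge\varphi^kx$.
Then $y_0=x$ and $y_k=y$ for large $k$, and
\[y_k\le y_{k+1}\le\varphi y\wedge\varphi^{k+1}x=\varphi y_k.\]
If $x\covered y$, then $y_k=x$ and $y_{k+1}=y$ for some $k$, which proves the first assertion.

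For the second, we show by induction on $k$ that $[x,\varphi^kx]$ has finite height.
The map $y\mapsto y_k$ from $[x,\varphi^{k+1}x]$ to $[x,\varphi^kx]$ preserves order.
Its fiber over $w$ is contained in $[w,\varphi w]$, by the displayed inequality.
Thus the fibers have bounded height, and the induction proceeds.
\end{proof}

\subsection{Garside germs}
A \newword{Garside germ} is a set $P$ with a partially defined product, an identity element $1$, and an element $\Delta\ne1$, satisfying these conditions.
\begin{enumerate}[\quad(G1)]
\item $ab$ and $(ab)c$ are both defined if and only if $bc$ and $a(bc)$ are both defined, and then $(ab)c=a(bc)$.
\item If $ab=ab'$ or $ba=b'a$, then $b=b'$.
\item There is a bound on the number of non-identity factors in a defined product.
\item Every element is both a left divisor and a right divisor of $\Delta$.
\item Left divisibility makes $P$ a lattice.
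\end{enumerate}
We write $\le$ for left divisibility and define $\partial a$ by $a\cdot\partial a=\Delta$.
Thus $ab$ is defined if and only if $b\le\partial a$.
The bijection $\partial$ is an anti-isomorphism from left divisibility to right divisibility, so the latter is also a lattice order.
For any set $P$ with a partial product, $G(P)$ is the group generated by $P$ with a relation $a\cdot b=ab$ for each defined product.

The following theorem is standard.
See \cite{DDM} or \cite[Chapters~V--VI]{Foundations}.

\begin{theorem}\label{germ thm}
If $P$ is a Garside germ, then $G(P)$ has a Garside structure with Garside element $\Delta$, and the natural map from $P$ to $G(P)$ is an isomorphism of posets onto $[1,\Delta]$.
\end{theorem}

We will check (G5) with a form of the bowtie criterion of \cite{BM}.
Given $p,q\le r,s$ in a poset, an \newword{interpolant} is an element $m$ with $p,q\le m\le r,s$.

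\begin{lemma}\label{bowtie}
A bounded poset of finite height in which interpolants always exist is a lattice.
\end{lemma}
\begin{proof}
Let $r$ be a minimal upper bound for $p$ and $q$.
If $s$ is another upper bound, then an interpolant for $p,q\le r,s$ must equal $r$, so $r\le s$.
Thus joins exist, and dually meets exist.
\end{proof}

\section{Free factors of Garside groups}
In this section, we turn a free action on a Garside lattice into a Garside structure on a free product.

\begin{theorem}\label{free thm}
Suppose a countable group $\Gamma$ acts freely on a Garside lattice~$L_0$.
\begin{enumerate}[\quad\rm\bf1.]
\item The free product $\Gamma*\Z*\Z$ is a Garside group.
\item If $x\covered\gamma x$ for some $x\in L_0$ and $\gamma\in\Gamma$, then $\Gamma*\Z$ has a Garside structure whose Garside element is the generator of $\Z$.
\end{enumerate}
\end{theorem}

Since a subgroup of a Garside group acts freely on a Garside lattice, the theorem has the following immediate consequence.

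\begin{corollary}\label{criterion}
For a countable group $\Gamma$, the following are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item $\Gamma$ embeds in a Garside group.
\item $\Gamma$ acts freely on a Garside lattice.
\item $\Gamma*\Z*\Z$ is a Garside group.
\end{enumerate}
\end{corollary}

In Section~\ref{action sec}, we build a Garside germ whose group is the free product of $\Gamma$ with a free group of infinite rank.
In Section~\ref{triple sec}, we define more products in this germ so as to remove the unwanted generators.

\subsection{The germ of an action}\label{action sec}
We may assume that $L_0$ is countable.
(Otherwise, pass to the sublattice generated by one orbit of $\Gamma\times\br\varphi$, taking the orbit of $x$ in the situation of the second assertion.)
Set $L=L_0\times\Z\times\Z$, with $\Gamma$ acting trivially on the last two factors.
The \newword{time} $t(x)$ of $x\in L$ is its last coordinate.
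Time is order-preserving and $\Gamma$-invariant, and $t(\varphi x)=t(x)+1$.
In particular, $\Gamma\times\br\varphi$ acts freely on~$L$.

For $x<y<\varphi x$ in $L$, write $(x,y)$ for the $\Gamma$-orbit of the ordered pair.
Let $P$ consist of these orbits, called \newword{proper} elements, and two more elements $1$ and~$\Delta$.
We also write $(x,x)=1$ and $(x,\varphi x)=\Delta$, for \emph{every} $x\in L$.
The products defined in $P$ are
\begin{equation}\label{old product}
(x,y)\cdot(y,z)=(x,z)\qquad\text{for }x\le y\le z\le\varphi x.
\end{equation}
These are unambiguous because $\Gamma$ acts freely.

\begin{proposition}\label{P germ}
$P$ is a Garside germ.
\end{proposition}
\begin{proof}
For non-identity elements $a,b,c$, each side of (G1) says that $a=(x,y)$, $b=(y,z)$, and $c=(z,w)$ for some chain $x<y<z<w\le\varphi x$.
Condition (G2) follows from freeness and (G3) from the bound on heights.
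Condition (G4) holds because $(x,y)(y,\varphi x)=\Delta=(\varphi^{-1}y,x)(x,y)$.
As a poset, $P$ is obtained from a disjoint union of lattices $[x,\varphi x]$, one for each $\Gamma$-orbit in $L$, by identifying all bottom elements and identifying all top elements.
The result is a lattice.
\end{proof}

We record some facts about $P$ for later use.
We have $\partial(x,y)=(y,\varphi x)$, so $\partial^2$ is the map $(x,y)\mapsto(\varphi x,\varphi y)$, which we again call~$\varphi$.
Since $a\cdot\partial a=\Delta=\partial a\cdot\varphi a$, the identity $\varphi a=\Delta^{-1}a\Delta$ holds in $G(P)$.
The atoms of $P$ are the elements $(x,y)$ with $x\covered y$.
The coatoms are the elements $\partial a$, or equivalently the elements $\partial^{-1}a$, for atoms~$a$.
A cover relation in $L$ changes one of the three coordinates, while $\varphi$ changes all three, so no atom of $P$ is a coatom.

The Hasse diagram of $L$ is connected by Lemma~\ref{short}, and $\Gamma\times\br\varphi$ acts freely on it without inverting edges.
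Thus for any base point $x_0$ of time $0$, it has a subtree that contains $x_0$ and has exactly one vertex in each orbit \cite[Section~I.3]{Serre}.
The edges of this tree are atoms $u_0,u_1,u_2,\ldots$ of~$P$.
(There are infinitely many, because the difference of the last two coordinates is constant on orbits.)

\begin{proposition}\label{P group}
There is an isomorphism
\[G(P)\cong\Gamma*\br\Delta*\br{u_0}*\br{u_1}*\cdots,\]
where each factor after the first is infinite cyclic.
If $\gamma\in\Gamma$ has $x_0\le\gamma x_0\le\varphi x_0$, then the isomorphism takes $(x_0,\gamma x_0)$ to~$\gamma$.
\end{proposition}
\begin{proof}
Let $H$ be the abstract free product on the right.
For each vertex $r$ of the tree, define $w_r\in H$ by $w_{x_0}=1$ and by $w_{r'}=w_ru_j$ when $u_j$ is the edge $r\covered r'$.
Define $f:L\to H$ by $f(\gamma\varphi^kr)=\gamma w_r\Delta^k$.
Then $f(\gamma x)=\gamma f(x)$ and $f(\varphi x)=f(x)\Delta$, so $(x,y)\mapsto f(x)^{-1}f(y)$ defines a homomorphism $\theta:G(P)\to H$.

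To invert $\theta$, we extend the notation $(x,y)\in G(P)$ to all pairs.
Call a chain $x=z_0<\cdots<z_k=y$ \emph{short} if $z_{i+1}\le\varphi z_i$ for all~$i$.
Short chains exist whenever $x\le y$, by Lemma~\ref{short}.
We claim that the product $(z_0,z_1)\cdots(z_{k-1},z_k)$ depends only on $x$ and $y$, arguing by induction on the height of $[x,y]$.
Suppose two short chains begin $x<z_1$ and $x<z_1'$.
Then $z=z_1\vee z_1'$ is below both $y$ and $\varphi x$.
By induction and \eqref{old product}, each of the two products equals $(x,z)$ times the product along a short chain from $z$ to~$y$.
This proves the claim, and we call the product $(x,y)$.

For arbitrary $x$ and $y$, set $(x,y)=(w,x)^{-1}(w,y)$ for a common lower bound~$w$.
This does not depend on $w$, because any two choices have a common lower bound.
The symbol $(x,y)$ is $\Gamma$-invariant and satisfies $(x,y)(y,z)=(x,z)$.
Thus there is a homomorphism $\psi:H\to G(P)$ sending $\gamma$ to $(x_0,\gamma x_0)$ and sending $\Delta$ and the $u_j$ to the elements with the same names.
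For $x=\gamma\varphi^kr$,
\[\psi(f(x))=(x_0,\gamma x_0)(\gamma x_0,\gamma r)(\gamma r,\varphi^k\gamma r)=(x_0,x),\]
so $\psi\theta$ is the identity.
Also $\theta(x,y)=f(x)^{-1}f(y)$ for all $x$ and $y$, so $\theta\psi$ fixes the generators of~$H$.
\end{proof}

\subsection{Adding triangular relations}\label{triple sec}
Define the time of a proper element $(x,y)$ to be $t(x)$.
Thus $t(\varphi a)=t(a)+1$, and $t(\partial^{-1}a)$ is $t(a)$ or $t(a)-1$.
If $a$ and $b$ are proper and $ab$ is defined in $P$, then
\begin{equation}\label{old times}
t(b)-t(a)\in\set{0,1},\qquad\text{and}\qquad t(ab)=t(a)\text{ unless }ab=\Delta.
\end{equation}
Replacing $u_j$ by $\varphi^ku_j$ conjugates it by a power of $\Delta$, which does not affect the conclusion of Proposition~\ref{P group}.
We therefore assume from now on that every $u_j$ has time~$0$.

Choose an atom $v$ of time $0$ and an index set $J$ as follows.
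For the first assertion of Theorem~\ref{free thm}, take $v=u_0$ and $J=\set{1,2,\ldots}$.
For the second, take the base point $x_0=(x,0,0)$, the atom $v=(x_0,\gamma x_0)$, and $J=\set{0,1,2,\ldots}$.

For $j\in J$, write $N=N_j=100^{j+1}$ and consider the three triples of atoms in the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|}\hline
\text{triple }(a,b,c)&\text{times}&\text{weight}\\\hline
(u_j,\ \varphi^Nv,\ \varphi^{4N}v)&0,\ N,\ 4N&4N\\\hline
(\varphi^Nv,\ \varphi^{4N}v,\ \varphi u_j)&N,\ 4N,\ 1&-N\\\hline
(\varphi^{4N}v,\ \varphi u_j,\ \varphi^{N+1}v)&4N,\ 1,\ N+1&-3N\\\hline
\end{array}
\]
Let $\T$ consist of these triples, for all $j\in J$, and their images under all powers of~$\varphi$.
The \newword{weight} of a triple in $\T$ is the entry of the table for its $\varphi$-orbit.
The set $\T$ is invariant under the \newword{rotation} $(a,b,c)\mapsto(b,c,\varphi a)$ and its inverse.

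\begin{lemma}\label{sparse}
Let $(a,b,c)\in\T$.
\begin{enumerate}[\quad\rm\bf1.]
\item\label{far} The times of any two of $a,b,c$ differ by at least $99$.
\item\label{determined} The triple is determined by its entries in any two given positions, and also by its weight together with its entry in any one given position.
\item\label{near} The weight differs from $t(\partial^{-1}c)-t(a)$ by at most~$1$.
\item\label{Sidon} If each of $w_1,w_2,w_3,w_4$ is either $0$ or a weight, and if $w_1+w_2=w_3+w_4$, then $w_1=w_3$ or $w_1=w_4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertions~\ref{far} and~\ref{near} are read from the table.
The $\varphi$-orbit of a triple is determined by its weight, and also by the difference of the times in any two given positions.
The time of one entry then determines the triple within its orbit.
This is Assertion~\ref{determined}.

For Assertion~\ref{Sidon}, write $w_1+w_2$ as $\sum_j e_jN_j$, where each $e_j$ is a sum of two elements of $\set{0,4,-1,-3}$.
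Since $|e_j|\le8$, the total determines every~$e_j$.
The ten unordered pairs from this set, with repetition allowed, have the distinct sums
\[0,\ 4,\ -1,\ -3,\ 8,\ 3,\ 1,\ -2,\ -4,\ -6.\]
Thus the total determines the unordered pair $w_1,w_2$.
\end{proof}

Let $P'$ be the set $P$ with its \newword{old products} \eqref{old product} and the \newword{new products}
\[ab=\partial^{-1}c\qquad\text{for }(a,b,c)\in\T.\]
By \eqref{old times} and Lemma~\ref{sparse}.\ref{far}--\ref{determined}, no product has been defined twice.
In what follows, the words atom and coatom refer to~$P$.
A new product is a product of two atoms, and its value is a coatom.
In particular, a product of two non-identity elements, old or new, is never an atom, so it is never a factor in a new product.

\begin{proposition}\label{P' germ}
$P'$ is a Garside germ.
\end{proposition}
\begin{proof}
Condition (G4) is inherited from~$P$.
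We check the other conditions in turn.

\medskip\noindent\textbf{(G1) and (G3).}
Let $a,b,d$ be non-identity elements.
Suppose $ab$ and $(ab)d$ are defined.
The second product is old.
If the first is also old, we apply (G1) in~$P$.
Otherwise $ab=\partial^{-1}c$ for some $(a,b,c)\in\T$, and $d\le\partial(ab)=c$ in $P$.
Since $c$ is an atom, $d=c$ and $(ab)d=\Delta$.
The rotated triple gives $bd=\partial^{-1}\varphi a=\partial a$, so $a(bd)=\Delta$ as well.

Conversely, suppose $bd$ and $a(bd)$ are defined.
Again the second product is old, and we may assume that $bd=\partial^{-1}c$ for some $(b,d,c)\in\T$.
Then $\partial^{-1}c\le\partial a<\Delta$ in~$P$.
Since $\partial^{-1}c$ is a coatom, it equals $\partial a$, so $c=\varphi a$.
Thus $(a,b,d)\in\T$, and $(ab)d=\Delta=a(bd)$.
This proves (G1).
We have also seen that a product of non-identity elements that begins with a new product has at most three factors, so (G3) holds.

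\medskip\noindent\textbf{(G2).}
It is enough to compare a new product $ab=\partial^{-1}c$ with another product.
Suppose $ab'=\partial^{-1}c$.
If this product were old, then $\partial^{-1}c$ would have time $t(a)$, contrary to Lemma~\ref{sparse}.\ref{far}.
Thus it is new, and $b'=b$ by Lemma~\ref{sparse}.\ref{determined}.
Similarly, if $a'b=\partial^{-1}c$ were old, then $\partial^{-1}c$ would have time $t(b)$ or $t(b)-1$.
Thus it is new, and $a'=a$.

\medskip\noindent\textbf{(G5).}
Left divisibility in $P'$ consists of the old order relations and a new relation $a<\partial^{-1}c$ for each $(a,b,c)\in\T$.
By Lemma~\ref{bowtie}, we must find an interpolant whenever $p,q\le r,s$.
One of the four elements is an interpolant unless they are proper and distinct, so assume that they are.
If all four relations are old, there is an interpolant in~$P$.
We show that this is the only possibility.

Give an old relation weight $0$, and give a new relation the weight of its triple.
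Write $w(p,r)$ for the weight of $p<r$, and so forth.
By \eqref{old times} and Lemma~\ref{sparse}.\ref{near}, the weight $w(p,r)$ differs from $t(r)-t(p)$ by at most~$1$.
Therefore
\[\bigl|w(p,r)+w(q,s)-w(p,s)-w(q,r)\bigr|\le4.\]
All weights are multiples of $100$, so the left side is zero.
Suppose one of the relations is new, say $p<r$.
By Lemma~\ref{sparse}.\ref{Sidon}, either $p<s$ or $q<r$ has the same weight as $p<r$.
Lemma~\ref{sparse}.\ref{determined} now says that $s=r$ or $q=p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free thm}]
By Proposition~\ref{P' germ} and Theorem~\ref{germ thm}, $G(P')$ is a Garside group with Garside element~$\Delta$.
It is the quotient of $G(P)$ by the relations $abc=\Delta$ for $(a,b,c)\in\T$.
Since $\varphi a=\Delta^{-1}a\Delta$, a triple and its rotation give equivalent relations.
The triples for a given $j$ form a single orbit under rotation, so it is enough to impose
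\[u_j=\Delta\,\bigl(\Delta^{-N_j}v\Delta^{N_j}\cdot\Delta^{-4N_j}v\Delta^{4N_j}\bigr)^{-1}\qquad\text{for }j\in J.\]
In the free product of Proposition~\ref{P group}, the right sides involve no $u_i$ with $i\in J$.
Thus the relations do nothing but eliminate these free generators.
What remains is $\Gamma*\br\Delta*\br{u_0}$ when $v=u_0$, and $\Gamma*\br\Delta$ when $v=\gamma$.
\end{proof}

\section{Affine Artin groups}\label{affine sec}
We now apply the construction to the Garside groups of McCammond and Sulway.

\subsection{Intervals and factored translations}
Let $(W,S)$ be a Coxeter system of finite rank, with labels $m(s,s')$ and Artin group~$A$.
Write $\sigma_s$ for the generator of $A$ indexed by $s\in S$.
Fix a total order on~$S$.
For $R\subseteq S$, write $W_R$ and $A_R$ for the standard parabolic subgroups and $c_R$ for the product of $R$ in the given order, and set $c=c_S$.
Van der Lek \cite{vdL} showed that $A_R$ is the Artin group of $W_R$ and that $A_R\cap A_{R'}=A_{R\cap R'}$.

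The interval $[1,c]_T$ consists of the prefixes of shortest words for $c$ in the alphabet~$T$.
It has a partial product: $xy$ is defined when it lies in the interval and the lengths of $x$ and $y$ add.
When the interval is a lattice, it is a Garside germ with $\Delta=c$.
The map $\sigma_s\mapsto s$ is an isomorphism from $A$ to $G([1,c]_T)$.
This is proved in \cite{Bessis,BW} in finite type, in \cite{McSul} in affine type, in \cite{DPS} in rank three, and in \cite{DualIso} in general.

Now suppose $W$ is irreducible and affine, acting on Euclidean space.
The element $c$ translates a line, the Coxeter axis.
A reflection is \newword{horizontal} if its hyperplane is parallel to the axis.
McCammond and Sulway enlarge the alphabet by a finite set $F$ of \newword{factored translations}.
Each of these has a positive component in the direction in which $c$ translates the axis, and each is assigned a positive length.
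We need the following results of \cite{McSul}.
(See also \cite[Section~6.1]{Reading}.)

\begin{theorem}\label{McSul thm}
Let $W$ be an irreducible affine Coxeter group.
\begin{enumerate}[\quad\rm\bf1.]
\item The length of $c$ in the alphabet $T\cup F$ is $|S|$, and the interval $[1,c]_{T\cup F}$ is a Garside germ with $\Delta=c$.
\item\label{horizontal} If a shortest word for $c$ in the alphabet $T\cup F$ contains a letter of $F$, then all of its reflections are horizontal.
\item\label{embeds} The map $\sigma_s\mapsto s$ embeds $A$ in $G([1,c]_{T\cup F})$.
\item\label{center} The center of $A$ is trivial.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{elliptic}
If $x\in[1,c]_{T\cup F}$ fixes a point, then every shortest word for $x$ consists of reflections.
\end{lemma}
\begin{proof}
Such a word is a prefix of a shortest word for~$c$.
If it contains a letter of $F$, then by Theorem~\ref{McSul thm}.\ref{horizontal}, the isometry $x$ increases the coordinate of every point along the Coxeter axis.
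\end{proof}

\subsection{One free generator}
We can now prove the main result in affine type.

\begin{theorem}\label{affine thm}
Let $A$ be an irreducible affine Artin group.
Then $A*\Z$ has a Garside structure whose Garside element is the generator of~$\Z$.
The element $c$ of $A$ is simple in this structure, and its left divisors form a lattice isomorphic to $[1,c]_{T\cup F}$.
\end{theorem}
\begin{proof}
By Theorems~\ref{germ thm} and~\ref{McSul thm}, the group $A$ acts freely on the countable Garside lattice $L_0=G([1,c]_{T\cup F})$.
Lemma~\ref{elliptic} implies that $1\covered\sigma_s$ in $L_0$, so the second assertion of Theorem~\ref{free thm} applies, with base point $x_0=(1,0,0)$.

By Proposition~\ref{P group}, the element $c$ of $A$ is the simple element $(x_0,cx_0)$.
This is a proper element and not a coatom, because $cx_0$ and $\varphi x_0$ differ in two coordinates.
Every new order relation has a coatom at the top, so the interval below $c$ is the same in $P'$ as in~$P$.
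It is isomorphic to $[x_0,cx_0]$, and thus to $[1,c]_{T\cup F}$.
\end{proof}

The group $A*\Z$ is the Artin group obtained by adjoining one simple reflection with all labels~$\infty$.
Each of its noncrossing partition posets has, as a lower interval, a noncrossing partition poset of~$W$.
(See Lemma~\ref{parabolic} below for a reference.)
Combining Theorem~\ref{affine thm} with \cite{McFailure}, we obtain the following corollary.

\begin{corollary}\label{no dual}
If $A$ has type $\widetilde B_n$ $(n\ge3)$, $\widetilde D_n$, $\widetilde E_n$, or $\widetilde F_4$, then the Artin group $A*\Z$ is a Garside group, but none of its noncrossing partition posets is a lattice.
\end{corollary}

\begin{remark}
Infinitely many simple elements are unavoidable here.
When there are finitely many, some power of $\Delta$ is central, and $A*\Z$ has trivial center.
\end{remark}

\section{Beyond affine type}
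We return to an arbitrary Coxeter system $(W,S)$ of finite positive rank, with a total order on~$S$.
The \newword{presentation graph} has vertex set $S$, with an edge between distinct $s$ and $s'$ when $m(s,s')<\infty$.
A \newword{clique} is a set of pairwise adjacent vertices.
Its \newword{components} are the connected components of its Coxeter diagram, and it is \newword{irreducible} if it has one component.
A subset of $S$ is \newword{square-free} if it contains no induced $4$-cycle of the presentation graph.
A subset $Y$ is \newword{odd-closed} if no odd label joins $Y$ to $S\setminus Y$.

\begin{theorem}\label{general thm}
Suppose that for every irreducible clique $K$, either $W_K$ is affine or $[1,c_K]_T$ is a lattice.
\begin{enumerate}[\quad\rm\bf1.]
\item If $S$ is square-free, then $A*\Z$ is a Garside group.
\item If every clique is contained in a square-free odd-closed set, then $A*\Z*\Z$ is a Garside group.
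\end{enumerate}
\end{theorem}

The hypothesis on $K$ holds when $W_K$ is finite, affine, or of rank three \cite{Bessis,DPS}.
The hypothesis of the second assertion holds when all finite labels are even, because then every clique is odd-closed.

\begin{example}
Take two Coxeter diagrams of type $\widetilde E_8$, identify isomorphic proper subdiagrams, and assign the label $\infty$ to each pair of vertices not lying in a common copy.
The presentation graph is a union of two cliques with no other edges, so it is square-free, and $A*\Z$ is a Garside group.
\end{example}

We assume the hypothesis on cliques for the rest of the section.
After describing how the lattices for different cliques fit together, we assemble them into one Garside germ and show that $A$ embeds in its group.

\subsection{The germs of cliques}
Call an irreducible clique $K$ \newword{exceptional} if $[1,c_K]_T$ is not a lattice.
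In that case $W_K$ is affine, and we let $P_K$ be its McCammond--Sulway lattice.
For any other irreducible clique, let $P_K=[1,c_K]_T$.
For an arbitrary clique $Q$, let $P_Q$ be the product of the germs $P_K$ over the components $K$ of~$Q$.

\begin{lemma}\label{parabolic}
Let $Q$ be a clique and let $R,R'\subseteq Q$.
\begin{enumerate}[\quad\rm\bf1.]
\item\label{divisors} The set of left divisors of $c_R$ in $P_Q$ is $P_R$, and so is the set of right divisors.
\item\label{closed} If $x,y\in P_R$ and $xy$ is defined in $P_Q$, then $xy\in P_R$.
\item\label{intersect} $P_R\cap P_{R'}=P_{R\cap R'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may work in one component at a time, so assume that $Q$ is irreducible and that $R$ and $R'$ are proper subsets.
Every shortest word for $c_R$ consists of reflections.
(If $Q$ is exceptional, use Lemma~\ref{elliptic} and the fact that $W_R$ is finite.)
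In any Coxeter group, the reflections in a shortest word for an element of $W_R$ lie in $W_R$ \cite{BDSW}.
Thus the left divisors of $c_R$ form the noncrossing partition poset of $W_R$.
This is an interval in the lattice $P_Q$, so no component of $R$ is exceptional, and the interval is~$P_R$.
Left and right divisors agree because $T$ is closed under conjugation.
This proves Assertion~\ref{divisors}.

Extend the reflection representation of $W_Q$ to a space on which the bilinear form is nondegenerate, and write $\Mov(w)$ for the image of $w-1$.
If $w$ is a product of reflections, then $\Mov(w)$ is contained in the span of their roots, with equality when the roots are linearly independent.
Thus $\Mov(c_R)$ is the span of the simple roots indexed by $R$, and the roots in any shortest $T$-word for $c_R$ are independent.
It follows that on $[1,c_R]_T$, the map $\Mov$ preserves order and $\dim\Mov(w)$ is the length of~$w$.
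The same is true with $Q$ in place of~$R$.

Let $x$ and $y$ be as in Assertion~\ref{closed}, and concatenate shortest words for them.
The roots in the resulting word are independent.
If $Q$ is not exceptional, this is because the word is a prefix of a shortest $T$-word for~$c_Q$.
If $Q$ is exceptional, it is because the word is a shortest word in the finite group $W_R$ \cite{Carter}.
The join $x\vee y$ lies in $P_R$, and $\Mov(x\vee y)$ contains all of these roots.
Therefore the length of $x\vee y$ is at least the length of~$xy$.
But $xy=y(y^{-1}xy)$ is an upper bound for $x$ and $y$, so $xy=x\vee y\in P_R$.

Finally, $m=c_R\wedge c_{R'}$ lies above $c_{R\cap R'}$, and $\Mov(m)$ is contained in the space $\Mov(c_R)\cap\Mov(c_{R'})$, of dimension $|R\cap R'|$.
Thus $m=c_{R\cap R'}$, which proves Assertion~\ref{intersect}.
\end{proof}

Let $U$ be the union of the sets $P_Q$ over all cliques, identified along the inclusions of Lemma~\ref{parabolic}.
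By Lemma~\ref{parabolic}.\ref{intersect}, each $a\in U$ has a \newword{support} $\supp a$, the smallest clique $Q$ with $a\in P_Q$.
Say that $a$ and $b$ are \newword{compatible} if $\supp a\cup\supp b$ is a clique.
The product $ab$ is defined in $U$ when $a$ and $b$ are compatible and their product is defined in some $P_Q$, or equivalently in every $P_Q$ containing both.
In that case, $\supp ab=\supp a\cup\supp b$.
Each defined product is therefore computed in a single $P_Q$, and $U$ satisfies (G1), (G2), and~(G3).

\begin{proposition}\label{A in U}
The map $\sigma_s\mapsto s$ embeds $A$ in $G(U)$.
\end{proposition}
\begin{proof}
The map is a homomorphism because each Artin relation holds in the group of some $P_Q$.
If $K$ is exceptional, then $K$ is a component of every clique containing it.
Indeed, a strictly larger irreducible clique is not affine, and its noncrossing partition poset has the non-lattice $[1,c_K]_T$ as an interval, contrary to hypothesis.

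List the exceptional cliques as $K_1,\ldots,K_n$, and write $A_j=A_{K_j}$ and $G_j=G(P_{K_j})$.
We construct groups $A=H_0\subseteq H_1\subseteq\cdots\subseteq H_n$ with $G_j\subseteq H_j$.
Given $H_{j-1}$, let $Z_j$ be its subgroup generated by
\begin{itemize}
\item the $\sigma_s$ such that $s\notin K_j$ and $K_j\cup\set s$ is a clique, and
\item the $G_i$ such that $i<j$ and $K_i\cup K_j$ is a clique.
\end{itemize}
These generators commute with $A_j$, those of the first kind by the previous paragraph and those of the second kind by the construction of~$H_i$.
By Theorem~\ref{McSul thm}.\ref{center}, the subgroups $A_j$ and $Z_j$ intersect trivially, so $H_{j-1}$ contains $A_j\times Z_j$.
By Theorem~\ref{McSul thm}.\ref{embeds}, so does $G_j\times Z_j$.
Define $H_j$ to be the amalgamated product
\[H_j=H_{j-1}*_{A_j\times Z_j}(G_j\times Z_j).\]

For each clique $Q$, the group $G(P_Q)$ is the direct product of the groups $G_j$ for the exceptional components of $Q$ and the groups $A_K$ for the other components.
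These factors commute in $H_n$, so we have homomorphisms $G(P_Q)\to H_n$, compatible with inclusions of cliques.
They define a homomorphism $G(U)\to H_n$ whose composition with $A\to G(U)$ is the inclusion of $A$ in~$H_n$.
\end{proof}

\subsection{Completing the union}
The next construction is that of Haettel and Huang \cite{HH}, who state it for finite partial products.
We include the proof because $U$ may be infinite.

Let $\widehat U$ consist of $U$ and a \newword{barred} copy $\set{\bar a:a\in U}$ of~$U$.
Its products are those of $U$, together with
\[a\cdot\overline{ba}=\bar b\qquad\text{and}\qquad\overline{ab}\cdot a=\bar b\]
whenever $ba$, respectively $ab$, is defined in~$U$.
Set $\Delta=\bar1$.
In $G(\widehat U)$, we have $\bar a=a^{-1}\Delta=\Delta a^{-1}$, and the remaining relations follow from these and the relations of $G(U)$.
Thus $G(\widehat U)=G(U)\times\br\Delta$.

\begin{proposition}\label{Uhat}
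If $S$ is square-free, then $\widehat U$ is a Garside germ.
\end{proposition}
\begin{proof}
A defined product has at most one barred factor.
The three equations $ab\bar e=\bar d$, $a\bar eb=\bar d$, and $\bar eab=\bar d$, with either placement of parentheses, mean respectively that $e=dab$, $e=bda$, and $e=abd$ in~$U$.
Thus (G1), (G2), and (G3) follow from the same conditions in~$U$.
Condition (G4) holds because $a\bar a=\Delta=\bar aa$.

Left divisibility in $\widehat U$ extends left divisibility in $U$ by the rules
\[a\le\bar b\iff ba\text{ is defined},\qquad\bar a\le\bar b\iff b\text{ is a right divisor of }a.\]
No barred element lies below an unbarred element.

We first show that compatible elements $p,q\in U$ have a join in $\widehat U$.
Let $m$ be their join in $P_Q$, for a clique $Q$ containing both supports.
By Lemma~\ref{parabolic}.\ref{divisors}, it does not depend on $Q$, so $m$ lies below every unbarred upper bound.
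If $\bar b$ is an upper bound, then $b$, $p$, and $q$ are pairwise compatible, so they lie in a common~$P_Q$.
In that germ, $p$ and $q$ lie below $\partial b$, so $m$ does too.
Thus $bm$ is defined, and $m\le\bar b$.
The same argument, with left and right exchanged, shows that if $a,b\in U$ are compatible, then $\bar a$ and $\bar b$ have a meet in~$\widehat U$.

Now suppose $p,q\le r,s$.
We find an interpolant in each of three cases.

\medskip\noindent\textbf{Case 1.} One of $r$ and $s$ is unbarred.
Then $p$ and $q$ are unbarred and compatible, and $p\vee q$ is an interpolant.

\medskip\noindent\textbf{Case 2.} One of $p$ and $q$ is barred.
Then $r=\bar a$ and $s=\bar b$, where $a$ and $b$ are right divisors of one element of $U$ and thus compatible.
The meet $r\wedge s$ is an interpolant.

\medskip\noindent\textbf{Case 3.} The elements $p$ and $q$ are unbarred, while $r=\bar a$ and $s=\bar b$.
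Each of $p$ and $q$ is compatible with each of $a$ and~$b$.
If $p$ and $q$ are compatible, we use $p\vee q$.
Otherwise, there are distinct nonadjacent vertices $s_1\in\supp p$ and $s_2\in\supp q$.
Every vertex of $\supp a\cup\supp b$ is adjacent to both.
Since $S$ is square-free, the common neighbors of $s_1$ and $s_2$ form a clique.
Thus $a$ and $b$ are compatible, and we use $r\wedge s$.

\medskip
Lemma~\ref{bowtie} now gives (G5).
\end{proof}

\subsection{Proof of Theorem~\ref{general thm}}
Suppose $S$ is square-free.
By Propositions~\ref{A in U} and~\ref{Uhat}, $A$ is a subgroup of the Garside group $G(\widehat U)$, and each $\sigma_s$ is an atom.
The first assertion follows from the second assertion of Theorem~\ref{free thm}.

For the second assertion, it is enough by Theorem~\ref{free thm} to find a free action of $A$ on a Garside lattice.
We use a product of lattices of two kinds.

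If $Y$ is odd-closed, then sending $\sigma_s$ to $1$ for all $s\notin Y$ defines a retraction of $A$ onto~$A_Y$.
If $Y$ is also square-free, then $A_Y$ acts freely on a Garside lattice $L_Y$, by the first paragraph.
Let $A$ act on $L_Y$ through the retraction.

For each pair $s,s'$ with $m(s,s')=\infty$, the group $A$ is the amalgamated product of $A_{S\setminus\set s}$ and $A_{S\setminus\set{s'}}$ over $A_{S\setminus\set{s,s'}}$.
Let $d$ be the distance on the Bass--Serre tree \cite{Serre}.
Let $L_{ss'}$ be the set of pairs $(v,k)$, where $v$ is a vertex of the tree and $k$ is an integer, even for vertices in one $A$-orbit and odd for vertices in the other.
Set $(v,k)\le(w,l)$ when $l-k\ge d(v,w)$, and set $\varphi(v,k)=(v,k+2)$.
If $(v,k)$ and $(w,l)$ are incomparable, let $p$ be the vertex at distance $\frac12(d(v,w)+l-k)$ from $v$ on the geodesic to~$w$.
For any vertex $x$, one of the geodesics from $v$ and from $w$ to $x$ passes through~$p$.
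It follows that $(p,k+d(v,p))$ is the join.
Meets exist dually, so $L_{ss'}$ is a Garside lattice, with intervals $[x,\varphi x]$ of height~$2$.

Suppose $g\in A$ fixes a point of the product of all the $L_Y$ and all the $L_{ss'}$.
Choose a minimal $X\subseteq S$ such that $g$ is conjugate into $A_X$, and conjugate so that $g\in A_X$.
Suppose $X$ contains $s$ and $s'$ with $m(s,s')=\infty$.
The $A_X$-translates of the base edge form a $g$-invariant subtree of the Bass--Serre tree.
Since $g$ fixes a vertex of the tree, it fixes a vertex of this subtree.
Thus $g$ is conjugate into $A_X\cap A_{S\setminus\set s}=A_{X\setminus\set s}$ or into $A_{X\setminus\set{s'}}$, contrary to the choice of~$X$.
We conclude that $X$ is a clique, so it lies in a square-free odd-closed set~$Y$.
Now $g$ is an element of $A_Y$ that fixes a point of $L_Y$, so $g=1$.
\qed

\begin{remark}\label{limits}
Each hypothesis of Theorem~\ref{general thm} marks a gap in what we can prove.
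An induced $4$-cycle can produce elements as in Case~3 with no interpolant, and so the theorem does not cover all Artin groups of FC type.
For an irreducible clique that is not affine and whose noncrossing partition poset is not a lattice, we have no substitute for Theorem~\ref{McSul thm}.
By Corollary~\ref{criterion}, any free action on a Garside lattice would fill either gap, with no condition on the number of orbits.
\end{remark}

\end{document}
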